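\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Di{\mathbb{D}}
\def\g{\mathfrak{g}}
\def\DG{G\times G}
\def\d{\partial}
\def\a{\alpha}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\D{\mathcal{D}}
\def\Lc{\mathcal{L}}
\def\End{{\rm End}}

\title{A short proof of Kiritchenko's formula for intersection indices
in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small V.~Kiritchenko expressed the intersection indices of the Chern classes
of a reductive group with hyperplane sections as integrals over the dominant
part of the weight polytope. We give a short proof of her formula. The integral
is a sum over the vertices of this part. The vertices inside the Weyl chamber
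reproduce Bott's residue formula term by term, and an elementary identity shows
that each vertex on a wall contributes zero. The Brion--Kazarnovskii formula is
obtained as a special case.}
\bigskip

\section{Introduction}

Let $G$ be a connected reductive group over $\C$, of dimension $n$ and rank $k$.
Given a representation $\pi:G\to GL(V)$, a generic {\em hyperplane section}
$H_\pi\subset G$ is the zero set of $f\circ\pi$, where $f$ is a generic linear
functional on $\End(V)$. In \cite{VK}, V.~Kiritchenko defined the {\em Chern
classes} $S_i$ of $G$. They are represented by subvarieties of codimension $i$
(see Section \ref{s.chern}), and $S_0=G$. This paper is about the intersection
indices $S_iH_\pi^{n-i}$ in the ring of conditions of De Concini and Procesi
\cite{CP2}. By the adjunction formula of \cite{VK}, these numbers determine the
Euler characteristic of generic complete intersections in $G$.

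Fix a maximal torus $T$ with character lattice $L_T$ and Weyl group $W$. Let
$R^+$ be a system of positive roots, $\rho$ their half-sum, and
$\D\subset L_T\otimes\R$ the closed dominant chamber. The {\em weight polytope}
$P_\pi$ is the convex hull of the weights of $\pi$. We give $L_T\otimes\R$ a
$W$--invariant Euclidean inner product $(\cdot,\cdot)$, and the Lebesgue measure
$dx$ for which $L_T$ has covolume $1$. Put
$$F(x,y)=\prod_{\a\in R^+}\frac{(x,\a)(y,\a)}{(\rho,\a)^2}.$$
This polynomial has degree $n-k$ and does not depend on the inner product.
B.~Kazarnovskii \cite{Kaz} and M.~Brion \cite{Br89} showed that $H_\pi^n$ is
$n!$ times the integral of $F(x,x)$ over $P_\pi\cap\D$. To state Kiritchenko's
generalization, let $\d_\a$ and $\widetilde\d_\a$ be the derivatives in the
direction $\a$ with respect to $x$ and $y$, respectively. Write $[\Di]_i$ for
the homogeneous component of order $i$ of the operator
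$$\Di=\prod_{\a\in R^+}(1+\d_\a)(1+\widetilde\d_\a).$$

\begin{thm}{\em \cite{VK2}}\label{t.chern}
For every nonzero representation $\pi$ of $G$ and all $0\le i\le n$,
$$S_iH_\pi^{n-i}=(n-i)!\int\limits_{P_\pi\cap\D}([\Di]_iF)(x,x)\,dx.$$
\end{thm}

The theorem also covers sections by generic {\em affine} hyperplanes, in terms
of which it is stated in \cite{VK2}. They are the hyperplane sections for the
sum of $\pi$ and the trivial representation. So the formula for them is the same
if $0\in P_\pi$, and otherwise $P_\pi$ is to be read as the convex hull of the
weights and the origin. (The identity character of $\C^*$ shows that this
reading is necessary.)

The only earlier proof known to us is that of \cite{VK2}. It adapts an algorithm
of De Concini and Procesi \cite{CP}. Its ingredients are the Picard group of a
regular compactification of $G$, vanishing results for the Chern classes of the
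boundary orbits, an induction over flags of faces of the polytope, and a
computation on flag varieties. None of these is needed below.

Instead, we compare two classical sums: Bott's sum over the fixed points of a
torus, and the sum over vertices for the integral of an exponential function
over a polytope. When $G$ is a torus, it is well known that they agree term by
term. For other groups, the difficulty is that $P_\pi\cap\D$ has vertices on the
walls of $\D$, and no fixed points correspond to them. Lemma \ref{l.vanish}
shows that these vertices contribute nothing.

Let us indicate what is borrowed. The fixed points of regular compactifications
were described by Brion \cite{Br98}. Equivariant Chern classes of the
logarithmic tangent bundle were studied by Brion and Kausz \cite{BKa} and
computed by Brion and Joshua \cite{BJ}. The latter work is the closest to our
approach, and Lemma \ref{l.weights} is essentially its computation restricted to
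the fixed points. The functions $\phi_u$ of Section \ref{s.proof} are Gaudin's
Bethe wave functions for a root system \cite{Gaudin,HO}, and the proof of Lemma
\ref{l.vanish} is an algebraic form of the usual argument for their
orthogonality by Green's identity. What we have not seen elsewhere is the use of
this orthogonality to pass from the fixed points to the integral in Theorem
\ref{t.chern}.

\section{Preliminaries}

This section collects standard facts on polytopes and compactifications, and
states the two summation formulas.

\subsection{Polytopes}

Call a $k$--dimensional $W$--invariant lattice polytope $P\subset L_T\otimes\R$
{\em regular} if the primitive edge vectors at each vertex form a basis of $L_T$
(i.e. the normal fan is smooth), and each cone of the normal fan lies in a
closed Weyl chamber. Edge vectors always point away from the vertex. No vertex
of a regular polytope lies on a wall, since its normal cone would then be
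symmetric about that wall. The next two lemmas are well known; for polytopes
meeting the walls as in the second one, see \cite{Wood}.

\begin{lemma}\label{l.exist}
For every $\pi$ there is a representation $\tau$ such that $P_\tau$ is regular
and its normal fan subdivides that of $P_\pi$.
\end{lemma}

\begin{proof}
Take the Minkowski sum of $P_\pi$, the segments $[-\a,\a]$ for $\a\in R^+$, and
any $k$--dimensional $W$--invariant lattice polytope. Its normal fan is
$W$--invariant and subdivides the Weyl chambers. The part of this fan in $\D$
can be made smooth by a sequence of star subdivisions, and star subdivisions
preserve projectivity (\cite{CLS}, Section 11.1). Perform each subdivision at
all $W$--translates of its center. Every closed chamber contains exactly one
translate, so the result is a smooth $W$--invariant fan. It is the normal fan of
a lattice polytope $Q$, and hence of the regular polytope $\sum_{w\in W}wQ$. Let
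$\tau$ be the sum of the irreducible representations whose highest weights are
the dominant vertices of the latter.
\end{proof}

\begin{lemma}\label{l.edges}
If $P$ is regular, then $P\cap\D$ is a simple polytope. Let $p$ be a vertex of
$P\cap\D$, and let $\a_1,\ldots,\a_r$ be the simple roots orthogonal to $p$.
Then vectors $b_1,\ldots,b_k$ along the edges at $p$ can be chosen so that
$(\a_l,b_j)=\delta_{lj}$ for all $l\le r$ and $j\le k$, and $b_1,\ldots,b_r$ lie
in the span of $\a_1,\ldots,\a_r$.
\end{lemma}

\begin{proof}
Let $\nu_1,\ldots,\nu_d$ be the inner unit normals to the facets of $P$ through
$p$. Since $P$ is regular, they are linearly independent and lie in one closed
Weyl chamber. The reflection $s_l$ in $\a_l$ preserves $P$ and $p$, so it
permutes these normals. Thus $\nu_j$ and $s_l\nu_j$ lie in the same closed
chamber, which forces $(\nu_j,\a_l)=0$. In particular,
$\a_1,\ldots,\a_r,\nu_1,\ldots,\nu_d$ are linearly independent. Near $p$, the
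polytope $P\cap\D$ is given by $(x-p,\a_l)\ge0$ and $(x-p,\nu_j)\ge0$. As $p$ is
a vertex, these $r+d$ vectors form a basis. Take the dual basis for
$b_1,\ldots,b_k$.
\end{proof}

\subsection{Regular compactifications}

Let $U$ and $U^-$ be the maximal unipotent subgroups with roots $R^+$ and
$-R^+$. We write $t^b$ for the value of a character $b$ at $t\in T$. We use the
following description of the regular (i.e. smooth toroidal) compactification
attached to a fan.

\begin{thm}{\em (\cite{Br98}; \cite{BKu}, Section 6.2)}\label{t.comp}
The normal fan of a regular polytope $P$ defines a smooth projective
$\DG$--equivariant compactification $X$ of $G$, with finitely many orbits and
with the following properties.

1) Let $p\in\D$ be a vertex of $P$ with primitive edge vectors $b_1,\ldots,b_k$.
Embed $T$ in $\C^k$ by $y_j=t^{b_j}$. Then the product map
$U^-\times T\times U\to G$ extends to an open embedding
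$U^-\times\C^k\times U\to X$. In this chart, $X\setminus G$ is given by
$y_1\cdots y_k=0$. Every orbit meets one of these charts.

2) Let $z_p$ be the point $(1,0,1)$ of this chart. The $T\times T$--fixed points
of $X$ are the points $w^{-1}z_pw'$, where $p\in\D$ is a vertex of $P$ and
$w,w'\in W$. They are pairwise distinct.
\end{thm}

A concise account for semisimple groups can be found in \cite{KM}, Section 6.

\subsection{Sums over fixed points and over vertices}

Denote by $\sigma_i$ the $i$-th elementary symmetric function. Weights of a
torus are regarded as linear forms on its Lie algebra.

\begin{prop}{\em \cite{Bott,EG}}\label{p.bott}
Let a torus act with finitely many fixed points on a smooth projective variety
$X$ of dimension $n$. Let $E$ be an equivariant vector bundle and $\Lc$ an
equivariant line bundle on $X$. Then
$$\int_Xc_i(E)c_1(\Lc)^{n-i}=\sum_{z\ \rm fixed}
\frac{\sigma_i(\text{\rm weights of }E_z)\,(\text{\rm weight of }\Lc_z)^{n-i}}
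{\text{\rm product of the weights of }T_zX}.$$
\end{prop}

\begin{prop}{\em \cite{Br88,Law}}\label{p.int}
Let $Q\subset L_T\otimes\R$ be a simple $k$--dimensional polytope, and let $\xi$
be orthogonal to none of its edges. Then
$$\int_Qe^{(x,\xi)}dx=\sum_{p\ \rm vertex}
\frac{|\det(b_1,\ldots,b_k)|\,e^{(p,\xi)}}{\prod_{j=1}^k(-b_j,\xi)},$$
where $b_1,\ldots,b_k$ are vectors along the edges at $p$, and the determinant
is taken in a basis of $L_T$.
\end{prop}

\section{Chern classes}\label{s.chern}

Here we recall the definition of $S_i$, write $S_iH_\pi^{n-i}$ as a Chern number
following \cite{VK}, and list the weights needed in Bott's formula.

Let $\g$ be the Lie algebra of $G$. The action of $\DG$ on $G$ turns elements of
$\g\oplus\g$ into vector fields. Choose a generic subspace
$\Lambda\subset\g\oplus\g$ of dimension $n-i+1$. Then $S_i$ is the set of points
of $G$ at which some nonzero element of $\Lambda$ vanishes. The index
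$S_iH_\pi^{n-i}$ is the number of common points of generic $\DG$--translates of
$S_i$ and of $n-i$ copies of $H_\pi$.

Let $P$ be a regular polytope whose normal fan subdivides that of $P_\pi$, and
let $X$ be as in Theorem \ref{t.comp}. Denote by $E$ the {\em logarithmic
tangent bundle} of $X$, whose sections are the vector fields tangent to
$X\setminus G$. In a chart, $E$ is the direct sum of the tangent bundles of
$U^-$ and $U$ and of the trivial bundle with basis $y_j\d/\d y_j$.

\begin{lemma}\label{l.index}
The map $G\to\P(\End(V))$ given by $\pi$ extends to $X$. Let $\Lc_\pi$ be the
pull-back of $\mathcal O(1)$, and put $h_\pi=c_1(\Lc_\pi)$. Then
$$S_iH_\pi^{n-i}=\int_Xc_i(E)h_\pi^{n-i}.$$
\end{lemma}

\begin{proof}
Consider the chart of a vertex $p$. By the assumption on fans, $P_\pi$ has a
vertex $p'$ such that all weights of $\pi$ lie in $p'+\sum_j\Z_{\ge0}b_j$. In a
weight basis, $t^{-p'}\pi(t)$ is therefore a diagonal matrix of monomials in
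$y$, and at least one of them is $1$. So the map extends to the chart, and it
sends $z_p$ to the projector onto the weight space of $p'$. By equivariance, it
extends to all of $X$.

The vector fields from $\g\oplus\g$ generate $E$. Indeed, in a chart it suffices
to use the left action of $U^-$ and $T$ and the right action of $U$. Hence the
kernels of $\g\oplus\g\to E_x$ define a map from $X$ to a Grassmannian, and $E$
is the pull-back of the tautological quotient bundle. The $i$-th Chern class of
the latter is the Schubert cycle of subspaces that meet $\Lambda$ nontrivially.
Let $\overline S_i\subset X$ be the preimage of this cycle, and let
$\overline H_\pi\subset X$ be the preimage of the hyperplane $f=0$. Their
intersections with $G$ are $S_i$ and $H_\pi$.

By Kleiman's transversality theorem \cite{Kl}, for generic $\Lambda$ and $f$
these preimages represent $c_i(E)$ and $h_\pi$ and meet all orbits properly. Now
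apply the same theorem on each orbit. It shows that generic translates of
$\overline S_i$ and of $n-i$ copies of $\overline H_\pi$ meet transversally in
$G$, and do not meet in the other orbits, whose dimension is less than $n$.
\end{proof}

Let $(t_1,t_2)\in T\times T$ act on $X$ by $x\mapsto t_1^{-1}xt_2^{-1}$. By
means of the inner product, we write its weights as linear forms in a pair of
vectors $u,v\in L_T\otimes\R$.

\begin{lemma}\label{l.weights}
Suppose that $P_\pi=P$. The weights at $z_p$ are as follows, where $\a$ runs
over $R^+$ and $j=1,\ldots,k$:
$$\begin{array}{ll}
T_{z_p}X: & (\a,u),\ \ (\a,v),\ \ (-b_j,u+v);\\[2pt]
E: & (\a,u),\ \ (\a,v),\ \ \text{and $0$ taken $k$ times};\\[2pt]
\Lc_\pi: & (p,u+v).
\end{array}$$
The weights at $w^{-1}z_pw'$ are obtained by substituting $wu$ for $u$ and $w'v$
for $v$.
\end{lemma}

\begin{proof}
In the chart, $(t_1,t_2)$ conjugates $U^-$ by $t_1^{-1}$, conjugates $U$ by
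$t_2$, and multiplies the coordinate $y_j$ by $(t_1t_2)^{-b_j}$. The fields
$y_j\d/\d y_j$ are invariant. This gives the first two rows. The fiber of
$\Lc_\pi$ at $z_p$ is dual to the line spanned by the projector onto the weight
space of $p$, and this projector is multiplied by $(t_1t_2)^{-p}$. The last
statement holds because all three bundles are $\DG$--equivariant.
\end{proof}

\section{Proof of Theorem \ref{t.chern}}\label{s.proof}

We first deform the integrand into a sum of exponentials. For generic $u$, put
$$\kappa(u)=\prod_{\a\in R^+}\Bigl(1+\frac1{(\a,u)}\Bigr),\qquad
\phi_u(x)=\sum_{w\in W}\kappa(wu)\,e^{(x,wu)}.$$

\begin{lemma}\label{l.limit}
The function $\phi_u(x)$ extends to an entire function of $u$ and $x$, and
$\phi_0(x)\phi_0(y)=(\Di F)(x,y)$.
\end{lemma}

\begin{proof}
We have $\phi_u=\prod_{\a\in R^+}(1+\d_\a)\,\psi_u$, where
$$\psi_u(x)=\sum_{w\in W}\frac{e^{(x,wu)}}{\prod_{\a\in R^+}(\a,wu)}
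=\frac{\sum_{w\in W}\det(w)\,e^{(x,wu)}}{\prod_{\a\in R^+}(\a,u)}.$$
The last numerator is skew-invariant in $u$, so it vanishes on each hyperplane
$(\a,u)=0$. Hence $\psi_u(x)$ is entire. By Weyl's denominator identity,
$$\psi_{\eps\rho}(x)=\prod_{\a\in R^+}
\frac{e^{\eps(x,\a)/2}-e^{-\eps(x,\a)/2}}{\eps(\rho,\a)}.$$
Letting $\eps\to0$ gives $\psi_0(x)\psi_0(y)=F(x,y)$. Now apply $\Di$.
\end{proof}

Let $P$ be a regular polytope. For a vertex $p$ of $P\cap\D$ with edge vectors
$b_1,\ldots,b_k$, put
$$A_p(u,v)=\kappa(u)\kappa(v)\,
\frac{|\det(b_1,\ldots,b_k)|\,e^{(p,u+v)}}{\prod_{j=1}^k(-b_j,u+v)}.$$
This does not depend on the lengths of the $b_j$. Apply Proposition \ref{p.int}
to each exponential in the product $\phi_u\phi_v$. For generic $u$ and $v$, we
get
\begin{equation}\label{e.sum}
\int\limits_{P\cap\D}\phi_u(x)\phi_v(x)\,dx=
\sum_p\ \sum_{w,w'\in W}A_p(wu,w'v),
\end{equation}
where $p$ runs over the vertices of $P\cap\D$. The next lemma is the main step.

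\begin{lemma}\label{l.vanish}
If $p$ lies on a wall of $\D$, then $\sum_{w,w'\in W}A_p(wu,w'v)=0$.
\end{lemma}

\begin{proof}
Take $\a_1,\ldots,\a_r$ and $b_1,\ldots,b_k$ as in Lemma \ref{l.edges}; here
$r\ge1$. Let $W_p$ be the group generated by the reflections $s_1,\ldots,s_r$ in
these roots. Splitting $W$ into cosets $W_pw$, we see that it is enough to show
that $A_p$ has zero average over $W_p\times W_p$.

The orthogonal projection of a vector $\xi$ to the span of $\a_1,\ldots,\a_r$ is
$\sum_{l=1}^r(\a_l,\xi)b_l$. Let $q(\xi)$ be its squared length. Then
$$q(u)-q(v)=\sum_{l=1}^r(\a_l,u-v)(b_l,u+v).$$
The left hand side is a nonzero $W_p\times W_p$--invariant polynomial. So it is
enough to show that each product $(\a_l,u-v)(b_l,u+v)A_p(u,v)$ has zero average.

Fix $l$, and put $a=(\a_l,u)$ and $a'=(\a_l,v)$. Up to a constant factor, the
product is
$$(a-a')\Bigl(1+\frac1a\Bigr)\Bigl(1+\frac1{a'}\Bigr)B(u,v),$$
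where
$$B(u,v)=\frac{e^{(p,u+v)}}{\prod_{j\ne l}(b_j,u+v)}
\prod_{\a\in R^+\setminus\{\a_l\}}
\Bigl(1+\frac1{(\a,u)}\Bigr)\Bigl(1+\frac1{(\a,v)}\Bigr).$$
The reflection $s_l$ fixes $p$ and all $b_j$ with $j\ne l$, and it permutes
$R^+\setminus\{\a_l\}$. Hence $B$ is invariant under each of the substitutions
$u\mapsto s_lu$ and $v\mapsto s_lv$. These substitutions change the sign of $a$
and of $a'$, respectively. Finally,
$$(a-a')\Bigl(1+\frac1a\Bigr)\Bigl(1+\frac1{a'}\Bigr)=
\Bigl(a-\frac1a-\frac{a'}a\Bigr)-\Bigl(a'-\frac1{a'}-\frac a{a'}\Bigr).$$
The first bracket on the right is odd in $a$, and the second is odd in $a'$. So
each of them, multiplied by $B$, has zero average.
\end{proof}

{\bf Example.} Let $G=SL_2(\C)$, so that $L_T=\Z$ and $\a=2$. Let $\pi$ be
irreducible with highest weight $m\ge1$. Then $P_\pi\cap\D=[0,m]$, and the
vertex on the wall gives
$$A_0(u,v)=-\frac{1+4uv}{4uv(u+v)}-\frac1{2uv}.$$
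Both terms cancel in the sum over the four choices of signs of $u$ and $v$.
Here $\phi_u(x)=2\cosh(xu)+\sinh(xu)/u$ and $\phi_0(x)=x+2$. Theorem
\ref{t.chern} reads $H_\pi^3=2m^3$, $S_1H_\pi^2=4m^2$, $S_2H_\pi=4m$.
\medskip

We now prove the theorem when $P=P_\pi$ is regular. By Lemma \ref{l.vanish},
only the vertices in the interior of $\D$ contribute to (\ref{e.sum}). These are
exactly the vertices of $P$ that lie in $\D$. At such a vertex, the primitive
edge vectors have determinant $\pm1$, so
$$A_p(u,v)=
\frac{e^{(p,u+v)}\prod_{\a\in R^+}\bigl(1+(\a,u)\bigr)\bigl(1+(\a,v)\bigr)}
{\prod_{j=1}^k(-b_j,u+v)\prod_{\a\in R^+}(\a,u)(\a,v)}.$$
By Lemma \ref{l.weights}, the denominator is the product of the $n$ weights of
$T_{z_p}X$, and the part of degree $n$ in the Taylor series of the numerator is
$$\sum_{i=0}^n\frac1{(n-i)!}\,\sigma_i(\text{weights of }E_{z_p})\,
(\text{weight of }\Lc_\pi\text{ at }z_p)^{n-i}.$$
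In the same way, $A_p(wu,w'v)$ corresponds to the fixed point $w^{-1}z_pw'$, and
every fixed point occurs exactly once.

Replace $u,v$ by $\eps u,\eps v$ in (\ref{e.sum}) and take the constant terms of
the Laurent series in $\eps$. Using Lemma \ref{l.limit} on the left and
Proposition \ref{p.bott} on the right, we obtain
$$\int\limits_{P_\pi\cap\D}(\Di F)(x,x)\,dx=
\sum_{i=0}^n\frac1{(n-i)!}\int_Xc_i(E)h_\pi^{n-i}.$$
Under tensor products of representations, the weight polytopes add, and so do
the classes $h_\pi$ (by the Segre embedding). Thus passing to $\pi^{\otimes m}$
keeps $X$ and multiplies $P_\pi$ and $h_\pi$ by $m$. The polynomial $[\Di]_iF$
is homogeneous of degree $n-k-i$ (and is zero for $i>n-k$), so its integral gets
multiplied by $m^{n-i}$. Comparing the coefficients of $m^{n-i}$ yields
\begin{equation}\label{e.main}
\int_Xc_i(E)h_\pi^{n-i}=(n-i)!\int\limits_{P_\pi\cap\D}([\Di]_iF)(x,x)\,dx.
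\end{equation}

Now let $\pi$ be arbitrary. Take $\tau$ as in Lemma \ref{l.exist}, and let $X$
be the compactification defined by $P_\tau$. For each $m\ge1$, the weight
polytope $mP_\pi+P_\tau$ of $\pi^{\otimes m}\otimes\tau$ has the same normal fan
as $P_\tau$, so it is regular and defines the same $X$. Apply (\ref{e.main}) to
this representation and divide by $m^{n-i}$:
$$\int_Xc_i(E)\Bigl(h_\pi+\frac1mh_\tau\Bigr)^{n-i}=
(n-i)!\int\limits_{(P_\pi+\frac1mP_\tau)\cap\D}([\Di]_iF)(x,x)\,dx.$$
Letting $m\to\infty$ gives (\ref{e.main}) for $\pi$. By Lemma \ref{l.index}, its
left hand side is $S_iH_\pi^{n-i}$. This proves Theorem \ref{t.chern}, and with
it the Brion--Kazarnovskii formula, which is the case $i=0$. \qed

\end{document}
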